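\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand\Oscr{\mathscr{O}}
\newcommand\Pscr{\mathscr{P}}
\newcommand\Gcal{\mathcal{G}}
\newcommand\Ucal{\mathcal{U}}
\newcommand\Vcal{\mathcal{V}}
\newcommand\C{\mathbb{C}}
\newcommand\D{\mathbb{D}}
\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\dist{\mathrm{dist}}

\begin{document}
\title{Oka-1 manifolds: Approximation without interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
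An Oka-1 manifold is a complex manifold for which maps from open Riemann surfaces satisfy both Runge approximation and jet interpolation. For sources of arbitrary dimension, the first condition implies the second. We show that for Riemann surfaces it does not. In a Stein manifold with the density property, the complement of the zero set of a generic holomorphic function satisfies Runge approximation. For a dense set of functions, the complement satisfies Runge approximation and yet has nondegenerate Kobayashi--Royden pseudometric outside a set of Hausdorff dimension two. We also determine what separates the two conditions: a complex manifold is Oka-1 if and only if Runge approximation holds on all of its iterated point blow-ups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Alarc\'on and Forstneri\v c \cite[Definition 1.1]{AF} introduced two properties of a complex manifold, modelled on the classical theorems of Runge and Weierstrass.

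\begin{definition}\label{def:Oka1}
Let $Y$ be a complex manifold with a distance function $\dist$ inducing its topology. Consider an open Riemann surface $R$, a compact Runge set $K\subset R$, a closed discrete set $A\subset R$, and a continuous map $f:R\to Y$ which is holomorphic near $K\cup A$.
\begin{enumerate}[\rm (a)]
\item $Y$ is {\em Oka-1} if every such $f$ is homotopic to holomorphic maps $R\to Y$ which are arbitrarily close to $f$ on $K$ and agree with $f$ to arbitrarily prescribed finite orders at the points of $A$.
\item $Y$ is {\em approximately Oka-1} if this holds whenever $A=\varnothing$.
\end{enumerate}
\end{definition}

In \cite{AF}, condition (b) is called the Oka-1 property with approximation.

When all Stein manifolds are allowed as sources, there is no need to distinguish the two conditions. Approximation implies interpolation by Forstneri\v c \cite{F05,F06}, the converse is due to L\'arusson \cite{L05}, and either condition defines the class of Oka manifolds. The following classes of manifolds are known to be Oka-1.
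\begin{enumerate}[\rm (i)]
\item Manifolds densely dominable by $\C^n$ \cite[Theorem 2.2]{AF}.
\item Blow-ups and blow-downs of Oka-1 manifolds with smooth centres (Forstneri\v c and L\'arusson \cite[Theorem 3.1]{FL}). Wu and Zhou \cite{WZ} found projective manifolds in this class which are not Oka.
\item Rationally connected projective manifolds (Du, Guo, and Xie \cite{DGX}).
\end{enumerate}
In all these cases approximation and interpolation hold together. The purpose of this paper is to show that for one-dimensional sources they are far apart, and to describe the gap.

For a holomorphic function $F$ on a complex manifold $X$, we write
\[
	Z_F=\{x\in X: F(x)=0\},\qquad X_F=X\setminus Z_F.
\]
A property holds for {\em generic} $F$ if it holds on a dense $G_\delta$ subset of the Fr\'echet space $\Oscr(X)$. We work in Stein manifolds with Varolin's density property \cite{V}, the basic example being $\C^n$ with $n\ge2$. Our first result says that approximation is typical.

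\begin{theorem}\label{th:generic}
Let $X$ be a connected Stein manifold of dimension $n\ge 2$ with the density property.
\begin{enumerate}[\rm (a)]
\item For generic $F\in\Oscr(X)$, the manifold $X_F$ is approximately Oka-1.
\item If $n\ge3$, then for generic $F\in\Oscr(X)$, the hypersurface $Z_F$ is smooth and approximately Oka-1.
\end{enumerate}
\end{theorem}

A connected approximately Oka-1 manifold contains a dense entire curve, so its Kobayashi pseudodistance vanishes. The theorem is therefore in sharp contrast with the algebraic case. For example, the complement of $2n$ generic affine hyperplanes in $\C^n$ is hyperbolic \cite{G}, while an arbitrarily small transcendental perturbation of their union has a dense entire curve in its complement.

Our main result is the following. Hausdorff dimension refers to any Riemannian metric.

\begin{theorem}\label{th:main}
Let $X$ be a connected Stein manifold of dimension $n\ge 2$ with the density property. For every $F$ in a dense subset of $\Oscr(X)$, the following hold.
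\begin{enumerate}[\rm (a)]
\item The Stein manifold $X_F$ is approximately Oka-1.
\item There is a set $\Sigma\subset X$ of Hausdorff dimension $2$ such that the Kobayashi--Royden pseudometric of $X_F$ is positive on every nonzero tangent vector at every point of $X_F\setminus \Sigma$.
\end{enumerate}
In particular, every nonconstant entire curve in $X_F$ lies in $\Sigma$, every holomorphic map $\C^2\to X_F$ has rank at most one, and $X_F$ is not Oka-1.
\end{theorem}

The dimension $2$ is optimal, being that of a single curve. Thus every holomorphic disc in $X_F$ is a limit of entire curves, although the union of all nonconstant entire curves has the same Hausdorff dimension as one of them. We also show that an approximately Oka-1 manifold, unlike an Oka-1 manifold, need not be Liouville (Proposition \ref{prop:Liouville}).

Our third result identifies the gap between the two conditions. An {\em iterated point blow-up} of $Y$ is a manifold obtained from $Y$ by a finite, possibly empty, sequence of blow-ups at points.

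\begin{theorem}\label{th:blowup}
A complex manifold is Oka-1 if and only if all of its iterated point blow-ups are approximately Oka-1.
\end{theorem}

\begin{corollary}\label{cor:blowup}
\begin{enumerate}[\rm (a)]
\item In every dimension $n\ge2$ there is an approximately Oka-1 Stein manifold whose blow-up at almost every point fails to be approximately Oka-1.
\item A compact complex manifold is Oka-1 if and only if every compact complex manifold bimeromorphic to it is approximately Oka-1.
\end{enumerate}
\end{corollary}

By part (a), interpolation cannot be dropped from the invariance theorem \cite[Theorem 3.1]{FL}. By part (b), to prove that all members of a bimeromorphically invariant class are Oka-1, for instance Campana's special manifolds, it suffices to prove approximation. Our examples are noncompact, and we do not settle whether approximation implies interpolation on an individual compact manifold. Nor do we settle the converse implication. See Problem \ref{prob:open}.

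The main analytic input is a theorem of Forstneri\v c and L\'arusson on proper holomorphic curves, recalled as Theorem \ref{th:proper}. The proof of Theorem \ref{th:main} alternates between adding such a curve to $X_F$ and trapping the discs whose centres are not close to it. Trapping maps in successive shells goes back to Rosay and Rudin \cite{RR}, and Buzzard and Forn\ae ss \cite{BF} used it to construct a hypersurface with hyperbolic complement. The encoding of jets by iterated blow-ups in Theorem \ref{th:blowup} is familiar from the work of Hassett and Tschinkel on weak approximation \cite{HT}.

\section{A countable test for approximation}\label{sec:test}

A map is called holomorphic on a compact set if it is holomorphic on a neighbourhood of that set. We denote the open unit disc by $\D$.

\begin{definition}
A {\em collar pair} $K\subset L$ consists of two compact connected smoothly bounded domains in an open Riemann surface such that $K\subset\mathring L$ and $L\setminus\mathring K$ is a disjoint union of annuli, each joining a component of $bK$ to a component of $bL$.
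\end{definition}

We use the following form of \cite[Proposition 2.7]{AF}.

\begin{proposition}\label{prop:collar}
A complex manifold $Y$ is approximately Oka-1 if and only if, for every collar pair $K\subset L$, every holomorphic map $K\to Y$ is a uniform limit on $K$ of holomorphic maps $L\to Y$. It is Oka-1 if and only if this holds with jet interpolation at any finite subset of $\mathring K$.
\end{proposition}

The cited result concerns the attachment of a disc along a boundary arc. Passing to small regular neighbourhoods turns such an attachment into a collar pair, so our conditions are sufficient. They are necessary because $K$ is a Runge deformation retract of a suitable open neighbourhood of $L$.

For a Baire category argument we need to reduce to countably many conformal structures.

\begin{lemma}\label{lem:countable}
There is a countable family $\Pscr$ of collar pairs with the following property. Given a collar pair $K\subset L$ in $R$ and a neighbourhood $U$ of $K$, there is a collar pair $K'\subset L'$ in $R$ with $K\subset K'\subset U$ and $L\subset L'$ which is mapped onto a member of $\Pscr$ by a biholomorphism defined near $L'$.
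\end{lemma}

\begin{proof}
By Gunning and Narasimhan \cite{GN} there is a holomorphic immersion $\pi:R\to\C$. For large $k$, pull back the square grid with vertices $2^{-k}(\Z+i\Z)$ by $\pi$. Then $L$ lies in the interior $V$ of a union of finitely many lifted closed squares. The Riemann surface $V$ is determined by $k$, the positions of these squares in $\C$, and their gluing pattern. Hence, up to isomorphism, only countably many surfaces $V$ occur.

In each of these surfaces, choose a countable family of collar pairs which is dense in the $\mathscr C^1$ topology on the boundaries. Let $\Pscr$ be the union of these families. We obtain $K'\subset L'$ by slightly enlarging $K$ and $L$ in $V$ and approximating the resulting pair.
\end{proof}

Fix a complex manifold $X$. For each pair $K\subset L$ in $\Pscr$, choose a countable set of holomorphic maps $K\to X$ which is uniformly dense in the set of all such maps. A {\em test} is a quadruple $P=(K,L,f,m)$, where $K\subset L$ is in $\Pscr$, the map $f:K\to X$ is one of those chosen, and $m\in\N$. A {\em solution} of $P$ is a holomorphic map $g:L\to X$ such that
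\begin{equation}\label{eq:solution}
	\max_{p\in K}\dist(g(p),f(p))<1/m.
\end{equation}
There are countably many tests. Proposition \ref{prop:collar} and Lemma \ref{lem:countable} give the following.

\begin{corollary}\label{cor:test}
An open set $Y\subset X$ is approximately Oka-1 if every test with $f(K)\subset Y$ has a solution with values in $Y$.
\end{corollary}

\section{Approximation is a generic property}\label{sec:generic}

In this section and the next, $X$ is a connected Stein manifold of dimension $n\ge2$ with the density property. We fix a smooth strongly plurisubharmonic Morse exhaustion function $\rho:X\to[0,\infty)$ and set
\[
	B_c=\{\rho\le c\},\qquad W_c=\{\rho<c\}.
\]
The density property enters only through the following case of \cite[Theorem 2.2]{FL}, whose proof relies on Kusakabe's theorem on Oka complements \cite{K}.

\begin{theorem}[Forstneri\v c and L\'arusson]\label{th:proper}
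Let $\tau:X\to[0,\infty)$ be a smooth strongly plurisubharmonic Morse exhaustion function and let $t\ge0$. Let $K$ be a compact Runge set in an open Riemann surface $R$, and let $f:R\to X$ be a continuous map, holomorphic on $K$, with $\tau\circ f>t$ on $R\setminus\mathring K$. Then $f$ is a uniform limit on $K$ of proper holomorphic maps $g:R\to X$ which satisfy $\tau\circ g>t$ on $R\setminus \mathring K$ and agree with $f$ on a given finite subset of $K$.
\end{theorem}

We also use two standard facts about a closed analytic subvariety $\Gamma$ of a Stein manifold $W$. First, the restriction map $\Oscr(W)\to\Oscr(\Gamma)$ is surjective, and hence open. Thus a function which is small enough on $\Gamma$ has an extension which is as small as desired on a given compact subset of $W$. Second, let $B\subset W$ be compact and $\Oscr(W)$-convex, and let $h\in\Oscr(\Gamma)$. A holomorphic function near $B$ which agrees with $h$ on $\Gamma$ is a uniform limit on $B$ of extensions of $h$ to $W$. This is the Cartan--Oka--Weil theorem \cite[Theorem 2.8.4]{F17}.

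\begin{lemma}\label{lem:add}
Let $F\in\Oscr(X)$, let $K\subset L$ be a collar pair, and let $f:K\to X_F$ be holomorphic. Given $c>0$ and $\epsilon>0$, there are a function $F'\in\Oscr(X)$, a closed analytic curve $\Gamma\subset X$, and a holomorphic map $g:L\to\Gamma$ such that
\begin{enumerate}[\rm (a)]
\item $|F'-F|<\epsilon$ on $B_c$,
\item $\dist(g,f)<\epsilon$ on $K$, and
\item $F'$ has no zeros on $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The compact set $A=Z_F\cap B_{c+2}$ is $\Oscr(X)$-convex and disjoint from $f(K)$. Hence there are $\tau$ and $t$ as in Theorem \ref{th:proper} with $\tau<t$ on $A$ and $\tau>t$ on $f(K)$. Let $R$ be an open neighbourhood of $L$ obtained by adding collars. Composing with a retraction, we extend $f$ from a neighbourhood of $K$ to a continuous map $R\to\{\tau>t\}$. Theorem \ref{th:proper} gives a proper holomorphic map $g:R\to X$ which satisfies (b) and avoids $A$. Its image $\Gamma$ is a closed analytic curve, and $F$ has no zeros on $\Gamma\cap B_{c+2}$.

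We claim that there is a continuous function $\Gamma\to\C^*$ which equals $F$ near $\Gamma\cap B_{c+1}$. Let $\nu:S\to\Gamma$ be the normalisation. Choose a regular value $c'\in(c+1,c+2)$ of $\rho\circ\nu$ and set $M=\nu^{-1}(B_{c'})$. By the maximum principle, $S\setminus M$ has no relatively compact components. Thus $S$ is obtained from $M$, up to homotopy, by attaching cells of dimension at most one. It follows that $F\circ\nu|_M$ extends to a continuous function $S\to\C^*$. By local modifications we make it equal to $1$ on the closed discrete set $\nu^{-1}(\Gamma_{\mathrm{sing}})\setminus M$. It is then constant on the fibres of the proper map $\nu$, so it descends to $\Gamma$. This proves the claim.

By the Oka--Grauert principle for maps from a reduced Stein space to $\C^*$ \cite[Theorem 5.4.4]{F17}, there are holomorphic functions $u:\Gamma\to\C^*$ arbitrarily close to $F$ on $\Gamma\cap B_{c+1}$. If the approximation is close enough, the restriction of $u-F$ to $\Gamma\cap W_{c+1}$ extends to a holomorphic function on $W_{c+1}$ of modulus less than $\epsilon$ on $B_c$. By the Cartan--Oka--Weil theorem, $u-F$ has an extension $H\in\Oscr(X)$ with $|H|<\epsilon$ on $B_c$. Take $F'=F+H$.
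\end{proof}

\begin{proof}[Proof of Theorem \ref{th:generic} (a)]
For a test $P=(K,L,f,m)$, let $\Vcal_P$ be the set of $F\in\Oscr(X)$ with $f(K)\subset X_F$. Let $\Ucal_P$ be the set of $F$ for which $P$ has a solution with values in $X_F$. Both sets are open, and $\Vcal_P\subset\overline{\Ucal_P}$ by Lemma \ref{lem:add}. Hence
\begin{equation}\label{eq:Baire}
	\bigcap_P\Bigl(\Ucal_P\cup\bigl(\Oscr(X)\setminus\overline{\Vcal_P}\bigr)\Bigr)
\end{equation}
is a dense $G_\delta$ set. If $F$ belongs to it, then $X_F$ is approximately Oka-1 by Corollary \ref{cor:test}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:generic} (b)]
By Sard's theorem, the functions $F$ with $dF\ne0$ on $Z_F$ form a dense $G_\delta$ set $\Gcal$. For a test $P$, we now let $\Vcal_P$ be the set of $F$ for which there is a holomorphic map $g:K\to Z_F\cap\{dF\neq0\}$ satisfying \eqref{eq:solution}. We define $\Ucal_P$ in the same way with $g$ defined on $L$.

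These sets are open. Indeed, let $g:L\to Z_F\cap\{dF\ne0\}$ be holomorphic. Take holomorphic vector fields $V_1,\ldots,V_s$ spanning $TX$ and holomorphic functions $a_i$ on $L$ with $\sum_i a_i\cdot(V_iF)\circ g=1$. Starting at $g(p)$ and following the flows of the $V_i$ for times $a_i(p)t$, we get a holomorphic map $\sigma(p,t)$ with $F(\sigma(p,t))=t+O(t^2)$. If $F'$ is close to $F$ near $g(L)$, the equation $F'(\sigma(p,t))=0$ has a small holomorphic solution $t=t(p)$. The same argument applies on $K$.

It remains to show that $\Ucal_P$ is dense in $\Vcal_P$. Granting this, let $F\in\Gcal$ belong to \eqref{eq:Baire}. For a pair $K\subset L$ in $\Pscr$ and any $m$, every holomorphic map $K\to Z_F$ is then within $2/m$ of a holomorphic map $L\to Z_F$. The theorem follows from Proposition \ref{prop:collar} and Lemma \ref{lem:countable}.

Fix $F\in\Vcal_P\cap\Gcal$ and $c>0$. We shall approximate $F$ on $B_c$ by functions in $\Ucal_P$. The Stein manifold $Z_F$ has dimension at least two. By Drinovec Drnov\v sek and Forstneri\v c \cite[Theorem 1.1]{DF}, holomorphic maps from a compact bordered Riemann surface to $Z_F$ can be approximated on compact subsets of the interior by proper holomorphic maps of the interior. Together with general position \cite[Sects.\ 8.8 and 8.9]{F17}, this gives a collar pair $K_1\subset L$ with $K\subset\mathring K_1$ and a holomorphic immersion $g_1:K_1\to Z_F$ with finitely many simple double points, such that $g_1$ satisfies \eqref{eq:solution} and $\rho\circ g_1>c+4$ on $bK_1$. Let $A\subset K_1$ be the preimage of the double points.

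Apply Theorem \ref{th:proper} with $\tau=\rho$ and $t=c+4$ on a surface $R\supset L$ obtained by adding collars. We get a proper holomorphic map $g:R\to X$ which is as close as desired to $g_1$ on $K_1$, equals $g_1$ on $A$, and satisfies $\rho\circ g>c+4$ on $R\setminus\mathring K_1$. Choose $c'>c+4$ with $g(L)\subset W_{c'}$ and a compact smoothly bounded domain $M\subset R$ containing $g^{-1}(B_{c'})$ in its interior. After a small generic perturbation on $M$, fixed on $A$, the map $g|_M$ is an immersion with simple double points. Thus $\Gamma=g(M)\cap W_{c'}$ is a closed nodal curve in $W_{c'}$.

Embed $X$ in $\C^N$ and let $r$ be a holomorphic retraction of a neighbourhood onto $X$. Since $g-g_1$ vanishes on $A$, it descends to a small holomorphic map to $\C^N$ from the fixed nodal curve $g_1(K_1)\cap W_{c+4}$. Extend it to a holomorphic map $e:W_{c+4}\to\C^N$ which is small on $B_{c+3}$. The map $\Phi(x)=r(x+e(x))$ is close to the identity on $B_{c+3}$, and $\Phi\circ g_1=g$ on $g_1^{-1}(B_{c+3})$. If $g$ is close enough to $g_1$, then $\Phi$ is injective on $W_{c+2}$, its image contains $B_{c+1}$, and $g_1(p)\in W_{c+2}$ whenever $g(p)\in B_{c+1}$. Hence $F\circ\Phi^{-1}$ is close to $F$ on $B_{c+1}$ and vanishes on $\Gamma\cap B_{c+1}$. The Cartan--Oka--Weil theorem gives $F_1\in\Oscr(W_{c'})$ which vanishes on $\Gamma$ and is close to $F$ on $B_c$.

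Choose $G_1,\ldots,G_l\in\Oscr(W_{c'})$ which vanish on $\Gamma$ and generate its ideal at every point of $g(L)$. Their differentials span a space of dimension $n-1\ge2$ at the smooth points and $n-2\ge1$ at the finitely many nodes. After adding a small generic linear combination of the $G_i$ to $F_1$, we therefore have $dF_1\ne0$ on $g(L)$. By the openness argument above, a function in $\Oscr(X)$ which approximates $F_1$ closely enough near $B_c\cup g(L)$ belongs to $\Ucal_P$.
\end{proof}

\section{Approximation does not imply interpolation}\label{sec:main}

The next lemma modifies a function very little on $B_c$ and on a given piece of a curve. The modification forces discs in a larger sublevel set to stay in $B_c$ on most of their domain, unless their centres are near the curve.

\begin{lemma}\label{lem:trap}
Let $F'\in\Oscr(X)$, let $\Gamma\subset X$ be a closed analytic curve or the empty set, let $c<c'$, and let $E\subset W_c\setminus\Gamma$ be compact. Given $r,\delta,\epsilon\in(0,1)$, there are $G\in\Oscr(X)$ and $\eta>0$ such that the following hold.
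\begin{enumerate}[\rm (a)]
\item $|G-1|<\epsilon$ on $T=B_c\cup(\Gamma\cap B_{c'})$.
\item Let $F\in\Oscr(X)$ satisfy $|F-F'G|<\eta$ on $B_{c'}$. Then every holomorphic disc $\phi:\D\to B_{c'}\cap X_F$ with $\phi(0)\in E$ and $|F(\phi(0))|\ge\delta$ satisfies $\phi(r\overline\D)\subset W_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a holomorphic disc $\phi:\D\to B_{c'}$ {\em escaping} if $\phi(0)\in E$ and $\phi(r\overline\D)\not\subset W_c$. Since $X$ is Stein, Montel's theorem shows that the escaping discs form a compact set in the topology of locally uniform convergence. We use this compactness three times.

No escaping disc lies in $T$. Indeed, $\phi(0)\notin\Gamma$, so $\phi^{-1}(\Gamma)$ is discrete. If $\phi(\D)\subset T$, then $\phi(\D)\subset B_c$ by continuity, and $\phi(\D)\subset W_c$ by the maximum principle for $\rho\circ\phi$. By compactness, there is an open neighbourhood $U$ of $T$ which contains no escaping disc.

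Let $x\in B_{c'}\setminus U$. Then $x\notin B_c$ and $x\notin\Gamma$. Choose $a,b\in\Oscr(X)$ with $a(x)=b(x)=1$, with $|a|<1$ on $B_c$, and with $b=0$ on $\Gamma$. For large $k$, the function $2a^kb$ equals $2$ at $x$ and has modulus less than $1$ on $T$. Hence there are $h_1,\ldots,h_s\in\Oscr(X)$ with
\[
	\max_i|h_i|<1\ \text{ on } T,\qquad \max_i|h_i|>1\ \text{ on } B_{c'}\setminus U.
\]
The functions $G_l=\prod_{i=1}^s(1-h_i^l)$ converge to $1$ uniformly on $T$ as $l\to\infty$.

We claim that for large $l$, every escaping disc meets the zero set of $G_l$. Otherwise, along a sequence $l\to\infty$, there are escaping discs $\phi_l$ which avoid this zero set and converge to an escaping disc $\phi$. Since $\phi$ leaves $U$, some function $h_i\circ\phi$ has modulus less than $1$ at the origin and greater than $1$ at another point. It is therefore nonconstant and assumes a value $w$ with $|w|=1$. By Rouch\'e's theorem, a fixed neighbourhood of $w$ lies in the range of $h_i\circ\phi_l$ for all large $l$. This neighbourhood contains an $l$-th root of unity for large $l$, a contradiction.

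Fix a large $l$ and set $G=G_l$, so that (a) holds. Suppose that (b) fails for every $\eta$. Then there are functions $F_j$ converging to $F'G$ uniformly on $B_{c'}$ and escaping discs $\phi_j$ converging to an escaping disc $\phi$, such that $F_j\circ\phi_j$ has no zeros and $|F_j(\phi_j(0))|\ge\delta$. By Hurwitz's theorem, $(F'G)\circ\phi$ has no zeros. This contradicts the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $F_0\in\Oscr(X)$, $c_1>1$, and $\eta_0>0$ be given. We may assume that $\max_{B_{c_1}}|F_0|>\eta_0$. We shall construct $F$ with $|F-F_0|<\eta_0$ on $B_{c_1}$; in particular, $X_F\neq\varnothing$. Arrange the tests in a sequence $P_k=(K_k,L_k,f_k,m_k)$, $k\ge1$, in which each test occurs infinitely often. Set $r_k=\exp(-2^{-k})$, so that $\prod_{k\ge1}r_k=e^{-1}$.

Assume that $F_{k-1}$, $c_k$, and $\eta_{k-1}$ have been chosen. If $f_k(K_k)\subset X_{F_{k-1}}$, we call $k$ {\em active}. In this case Lemma \ref{lem:add} gives a closed curve $\Gamma_k$, a solution $g_k:L_k\to\Gamma_k$ of $P_k$, and a function $F'_k$ without zeros on $\Gamma_k$ such that
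\[
	|F'_k-F_{k-1}|<\eta_{k-1}/4\quad\text{on } B_{c_k}.
\]
If $k$ is not active, set $F'_k=F_{k-1}$ and $\Gamma_k=\varnothing$. Choose $c_{k+1}>c_k+1$, so large that $g_k(L_k)\subset B_{c_{k+1}}$ if $k$ is active.

The compact set $\Gamma_k\cap B_{c_k}$ has finite two-dimensional Hausdorff measure. We can therefore cover it by finitely many open sets $N_{k,j}$ with
\begin{equation}\label{eq:cover}
	\sum_j(\operatorname{diam}N_{k,j})^{2+1/k}<2^{-k}.
\end{equation}
Set $N_k=\bigcup_jN_{k,j}$ and $E_k=B_{c_k-1}\setminus N_k$. Apply Lemma \ref{lem:trap} to $F'_k$, $\Gamma_k$, $c_k<c_{k+1}$, $E_k$, $r=r_k$, and $\delta=2^{-k}$. If $\epsilon$ is small enough, the function $F_k=F'_kG$ satisfies
\[
	|F_k-F_{k-1}|<\eta_{k-1}/2\quad\text{on } B_{c_k}
\]
and has no zeros on $\Gamma_k\cap B_{c_{k+1}}$. Choose $\eta_k>0$ smaller than $\eta_{k-1}/2$ and smaller than the number $\eta$ from the lemma. If $k$ is active, we also require $\eta_k<\min_{L_k}|F_k\circ g_k|$. This completes the induction.

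The sequence $F_k$ converges to a function $F\in\Oscr(X)$ with
\begin{equation}\label{eq:limit}
	|F-F_k|<\eta_k\quad\text{on } B_{c_{k+1}},\qquad k\ge0.
\end{equation}
Consider a test with $f(K)\subset X_F$. Then $f(K)\subset X_{F_{k-1}}$ for all large $k$, so the test equals $P_k$ for some active $k$. By \eqref{eq:limit}, its solution $g_k$ has values in $X_F$. Part (a) follows from Corollary \ref{cor:test}.

Let $\Sigma=\bigcap_l\bigcup_{k\ge l}N_k$. By \eqref{eq:cover}, the $s$-dimensional Hausdorff measure of $\Sigma$ vanishes for every $s>2$. Fix $x\in X_F\setminus\Sigma$. There is $l$ such that $x\in E_k$ and $|F(x)|\ge2^{-k}$ for all $k\ge l$. Let $\phi:\D\to X_F$ be any holomorphic disc with $\phi(0)=x$. By \eqref{eq:limit} and Lemma \ref{lem:trap} (b), applied to $\zeta\mapsto\phi(t\zeta)$, we have
\[
	\phi(t\D)\subset B_{c_{k+1}}\ \Longrightarrow\ \phi(r_kt\D)\subset B_{c_k}
	\qquad(k\ge l,\ 0<t\le1).
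\]
The left-hand side holds with $t=1/2$ for some $k\ge l$. Descending to $k=l$ gives
\[
	\phi\bigl(\tfrac1{2e}\D\bigr)\subset B_{c_l}.
\]
The compact set $B_{c_l}$ does not depend on $\phi$. Embedding $X$ in a Euclidean space and applying Cauchy's estimates, we get a bound on $\phi'(0)$ which depends only on $x$. Hence the Kobayashi--Royden pseudometric is nondegenerate at $x$.

It also follows that an entire curve in $X_F$ through $x$ lies in $B_{c_l}$, and so is constant. Thus every nonconstant holomorphic map $\C^p\to X_F$ has its range in $\Sigma$, which forces its rank to be at most one. Since nonconstant entire curves exist by (a), the Hausdorff dimension of $\Sigma$ is exactly $2$. As $n\geq 2$, the set $X_F\setminus\Sigma$ is nonempty, so $X_F$ is not Oka-1.
\end{proof}

Every connected Oka-1 manifold is Liouville: it has no nonconstant bounded plurisubharmonic function. The manifolds $X_F$ are Liouville as well, because such a function extends across $Z_F$ and $X$ is Oka. The failure of interpolation in Theorem \ref{th:main} is therefore not caused by bounded plurisubharmonic functions. If these are allowed, there is a much simpler example.

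\begin{proposition}\label{prop:Liouville}
For $n\ge2$ there are dense pseudoconvex domains in $\C^n$ of arbitrarily small volume which are approximately Oka-1 and not Liouville.
\end{proposition}

\begin{proof}
By Runge's theorem, each test in $\C^n$ has a solution. Choose one for each test and let $Q$ be the union of their ranges. The set $Q$ is dense and, as $n\ge2$, pluripolar. By Josefson's theorem \cite{J}, there is a plurisubharmonic function $u\not\equiv-\infty$ on $\C^n$ with $u=-\infty$ on $Q$. Set $\psi(z)=u(z)+\chi(|z|^2)$, where $\chi$ is convex and increasing. The open set $\Omega=\{\psi<0\}$ is pseudoconvex and contains $Q$. Since $u$ is locally integrable, the volume of $\Omega$ is as small as desired if $\chi$ is large and grows fast enough.

By Corollary \ref{cor:test}, $\Omega$ is approximately Oka-1. It is connected, because an affine disc through any two of its points can be approximated by a disc in $Q$. Finally, $e^\psi$ is a bounded nonconstant plurisubharmonic function on $\Omega$.
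\end{proof}

\section{Oka-1 is approximation on all blow-ups}\label{sec:blowup}

\begin{proof}[Proof of Theorem \ref{th:blowup}]
Blow-ups of an Oka-1 manifold are Oka-1 by \cite[Theorem 3.1]{FL}. Conversely, assume that all iterated point blow-ups of a connected manifold $Y$ are approximately Oka-1. If $\dim Y=1$, then $Y$ is a nonhyperbolic Riemann surface, and hence Oka. Assume that $n=\dim Y\ge2$.

We verify the condition in Proposition \ref{prop:collar}. Let $K\subset L$ be a collar pair in $R$, let $f:K\to Y$ be holomorphic, let $A\subset\mathring K$ be finite, and let $k\in\N$. By general position \cite[Sects.\ 8.8 and 8.9]{F17}, after a small perturbation fixing the $k$-jets on $A$, we may assume that $f|_{K\setminus A}$ is an immersion with only simple double points. In particular, $f$ is injective outside a countable set. Its germs at the points of $A$ are then the normalisations of pairwise distinct irreducible curve germs.

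Finitely many point blow-ups make the strict transforms of these germs smooth and pairwise disjoint. Let $Y_1\to Y$ be the resulting map, and let $f_1:K\to Y_1$ be the holomorphic lifting of the nonconstant map $f$. Then $f_1$ is injective on $A$ and immersive at each point of $A$. For each $a\in A$, choose a coordinate $\zeta$ centred at $a$ and coordinates $(x,y)\in\C\times\C^{n-1}$ centred at $f_1(a)$ such that $f_1(\zeta)=(\zeta,0)$.

For each $a$, blow up $k+1$ more times, always at the value at $a$ of the current lifting of $f$. We obtain $Y_2\to Y_1$ and a lifting $f_2:K\to Y_2$. Near $f_2(a)$ there are coordinates $(x,v)$ in which the projection to $Y_1$ is
\[
	(x,v)\longmapsto(x,x^{k+1}v)
\]
and $f_2(\zeta)=(\zeta,0)$.

Choose a collar pair $K\subset L'$ with $L\subset\mathring L'$. As $Y_2$ is approximately Oka-1, there is a sequence of holomorphic maps $L'\to Y_2$ converging to $f_2$ on $K$. Let $h_j:L'\to Y_1$ be their projections. For large $j$, on a fixed disc around $a$, we have
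\[
	h_j=(x_j,\,x_j^{k+1}v_j),
\]
where $x_j$ and $v_j$ are holomorphic and $x_j(\zeta)\to\zeta$ uniformly. On a smaller disc, $x_j$ has an inverse $\lambda_{j,a}$ which converges to the identity, and
\begin{equation}\label{eq:jet}
	h_j\circ\lambda_{j,a}(\zeta)=\bigl(\zeta,\,O(\zeta^{k+1})\bigr).
\end{equation}

It remains to realise these local reparametrisations, to order $k$, by a global one. Let $\pi:R\to\C$ be a holomorphic immersion \cite{GN}. The $k$-jets of $\pi\circ\lambda_{j,a}-\pi$ at $a$ tend to zero. Hence there are functions $u_j\in\Oscr(R)$ which have these jets at all $a\in A$ and tend to zero locally uniformly. For large $j$, the equation $\pi\circ\lambda_j=\pi+u_j$ defines a holomorphic map $\lambda_j:L\to\mathring L'$. These maps converge to the inclusion, and $\lambda_j$ agrees with $\lambda_{j,a}$ to order $k$ at $a$.

By \eqref{eq:jet}, the maps $h_j\circ\lambda_j:L\to Y_1$ agree with $f_1$ to order $k$ on $A$, and they converge to $f_1$ uniformly on compact subsets of $\mathring K$. We could have enlarged $K$ slightly at the outset, so their projections to $Y$ provide the required approximation and interpolation.
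\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:blowup}]
For (a), take $X=\C^n$ and $F$ as in Theorem \ref{th:main}, and blow up any point $x\in X_F\setminus\Sigma$. Consider a small disc crossing the exceptional divisor transversely. An entire curve which approximates it closely enough meets the divisor without lying in it. Its projection is a nonconstant entire curve through $x$, which is impossible.

Part (b) follows from Theorem \ref{th:blowup} and the bimeromorphic invariance of the Oka-1 property for compact manifolds \cite[Corollary 3.2]{FL}.
\end{proof}

\begin{problem}\label{prob:open}
\begin{enumerate}[\rm (a)]
\item Is every compact approximately Oka-1 manifold Oka-1? By Theorem \ref{th:blowup}, this asks whether the class of such manifolds is closed under blowing up a point.
\item Is $\C^n\setminus Z_F$ Oka-1 for generic $F$? Theorem \ref{th:main} gives only a dense set of functions for which it is not.
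\item Does jet interpolation for maps from open Riemann surfaces imply approximation?
\end{enumerate}
\end{problem}

\end{document}
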